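# Optimal Approximation Ratios for Fair $k$-Center in One Round and in One Pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiplunkar, Kale and Natarajan Ramamoorthy gave a one-round distributed $(17+\varepsilon)$-approximation and a two-pass streaming $(3+\varepsilon)$-approximation for fair $k$-center with $m$ groups. They also proved a lower bound of $4$ for a class of distributed algorithms. We determine the best ratios possible in one round and in one pass. (a) With $km$ points sent by each processor, one round gives ratio $7$ in polynomial time and ratio $5$ by exhaustive search. Both ratios are optimal, already for two groups: $5$ unconditionally, and $7$ unless $\mathrm{NP}=\mathrm{RP}$. (b) One pass gives ratio $3+\varepsilon$ while storing $m^{O(k)}$ points, for fixed $\varepsilon$ and $m\ge2$. The best previous one-pass ratio was $5+\varepsilon$. Going below $3$ takes linear space, going below $4$ takes space $m^{\Omega(k)}$, and going below $5$ is impossible in space polynomial in $k$. The lower bounds hold for randomized algorithms that may send or store arbitrary bits.

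## 1 Introduction

A summary of a large data set should be close to every data point, and no demographic group should dominate it. Fair $k$-center expresses both requirements [KAM19]. The input consists of $n$ points of a metric space, divided into $m$ groups. We may choose at most $k_j$ centers from group $j$, where $\sum_j k_j=k$, and we want to minimize the largest distance from a point to its nearest center. When the input fits in memory, ratio $3$ is achievable in polynomial time [CLLW16, JNN20], and any smaller ratio is NP-hard to achieve [The26].

Chiplunkar, Kale and Natarajan Ramamoorthy [CKN20] studied inputs that do not fit in memory. In their distributed model, each of $\ell$ processors sees part of the input and sends one message to a coordinator, which chooses the centers. They obtained ratio $17+\varepsilon$ with messages of $km$ points, and showed that algorithms which forward a small subset of their points cannot beat $4$. In the streaming model they obtained ratio $3+\varepsilon$ in two passes. This leaves two questions: what is the right ratio for one round, and is the second pass needed?

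The first question has two answers. The optimal ratio is $5$ if computation is unrestricted, and it is $7$ for polynomial-time algorithms unless $\mathrm{NP}=\mathrm{RP}$. Our algorithms are deterministic, send $km$ points per processor, and lose no $\varepsilon$. They are simple, and most of the work goes into showing that they cannot be improved.

The second pass can be removed, at the cost of storing $m^{O(k)}$ points. This cost is necessary for $4\le m\le k/2$. If the space must be polynomial in $k$ and $\log n$, then the known one-pass ratio $5+\varepsilon$ [GLJC26] turns out to be optimal.

| Model | Previous ratio | Ratio here | Lower bound here |
|---|---|---|---|
| One round, polynomial time | $17+\varepsilon$ | $7$ (Theorem 2) | $7$ unless $\mathrm{NP}=\mathrm{RP}$ (Theorem 6) |
| One round, any time | $17+\varepsilon$ | $5$ (Theorem 2) | $5$ (Theorem 5) |
| One pass, polynomial space | $5+\varepsilon$ | unchanged | $5$ (Theorem 7) |
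| One pass, space independent of $n$ | $5+\varepsilon$ | $3+\varepsilon$ (Theorem 3) | $3$ (Theorem 8) |

### Related work

For one group, ratio $4$ is achievable in one round [MKC+15]. Wu et al. [WFH+24] obtain $4+\varepsilon$ for fair $k$-center in the MPC model, where machines may interact. Theorem 5 rules this out in one round, and Section 3.4 shows that a constant number of rounds gives $3+\varepsilon$.

In one pass, Kale [Kal19] gave an efficient $(17+\varepsilon)$-approximation, even under matroid constraints. For fair $k$-center the ratio was then lowered to $13+\varepsilon$ [NNJ22], $7+\varepsilon$ [LGJ24] and $5+\varepsilon$ [GLJC26]. Smaller ratios were known in doubling metrics [GGYZ23] and in Euclidean space [LJGC26].

Our distributed algorithms adapt known ingredients. Keeping a separate net for each group, followed by matching or enumeration, appears in the streaming algorithms of [GLJC26, LJGC26]. Matching a prefix of the farthest-point order is due to Jones et al. [JNN20]. In the lower bounds, the idea of hiding an important point among many equivalent ones comes from [CKN20]. We analyze it with the usual entropy argument for the Index problem, and in streams we plant one item in several lists, as in multiparty set disjointness [AMS99].

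## 2 Preliminaries

Let $X$ be the input, $d$ the metric, and $g(x)\in[m]=\{1,\dots,m\}$ the group of $x$. A subset of $X$ is *feasible* if it has at most $k_j$ points of each group $j$. We assume that a nonempty feasible set exists. The *cost of $A$ for $B$* is $\max_{b\in B}d(b,A)$, and the *cost* of $A$ is its cost for $X$.

Fix a feasible set $S^*$ of minimum cost $\mathrm{OPT}$. Assigning every point to a nearest center partitions $X$ into *clusters* $C(c)$, $c\in S^*$. The triangle inequality gives the next two lemmas.

**Lemma 1.** *If $A$ has cost at most $r$ for $B$, and $B$ has cost at most $r'$ for $B'$, then $A$ has cost at most $r+r'$ for $B'$.*

**Lemma 2.** *Points of $X$ at pairwise distance more than $2\,\mathrm{OPT}$ lie in distinct clusters. In particular, there are at most $k$ of them.*

We write $\tau$ for a guess of $\mathrm{OPT}$. In the distributed model, every processor holds $n/\ell$ points.

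## 3 Algorithms

We use three standard procedures.

**`getPivots`**$(T,r)$ scans $T$ and keeps each point that is farther than $r$ from all points kept so far. The result has cost at most $r$ for $T$.

**`Farthest`**$(T)$ is the algorithm of Gonzalez [Gon85]. It starts from any point of $T$ and repeatedly adds a point farthest from those already chosen, until it has $k$ points or has exhausted $T$. It takes time $O(k|T|)$. For $T\subseteq X$, the result has cost at most $2\,\mathrm{OPT}$ for $T$, since otherwise one more step would contradict Lemma 2.

**`Match`** receives a set $P$ of at most $k$ *pivots*, a set $N(p)$ of at most $m$ points for each pivot, and group capacities. It selects one point from each $N(p)$ so that the selections, counted with multiplicity, respect the capacities. It fails if this is impossible. This is the flow computation of `HittingSet` in [CKN20], and it takes time $O(mk^2)$. The sets $N(p)$ need not be disjoint.

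### 3.1 A One-Pass Algorithm

The algorithm of [CKN20] needs a second pass because the optimal center of a pivot may have arrived before the pivot. However, a center that has already arrived has a stored substitute in its own group within distance $2\tau$, and that substitute covers the whole cluster within $3\tau$. If we knew which stored points were substitutes, we would only create pivots whose centers are still to come. We try all possibilities in parallel.

> **Algorithm 1.** Maintain a set $Y$ and a collection of *branches*. A branch consists of a feasible set $A\subseteq Y$, a pivot set $P_A$, and sets $N_A(p)$ for $p\in P_A$. Initially $Y=\emptyset$, and the only branch has $A=P_A=\emptyset$.
>
> When a point $x$ arrives:
>
> 1. If no point of $Y$ in group $g(x)$ is within $2\tau$ of $x$, do the following. Add $x$ to $Y$, and fail if $Y$ now has $k+1$ points of that group. For every branch $A$ such that $A\cup\{x\}$ is feasible, create a branch $A\cup\{x\}$ with a copy of $P_A$ and of the sets $N_A(p)$.
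> 2. In every branch $A$, if $d(x,A)>3\tau$ and $d(x,P_A)>2\tau$, add $x$ to $P_A$ and set $N_A(x)=\{x\}$. Delete the branch if $|P_A|>k$.
> 3. For every branch $A$ and every $p\in P_A$ with $d(x,p)\le\tau$, add $x$ to $N_A(p)$ unless that set already has a point of group $g(x)$.
>
> At the end, run `Match` in every branch, with the capacities left over by $A$. If it returns a set $B$ in some branch $A$, output $A\cup B$. Otherwise fail.

Since $|Y|\le km$, there are at most $\sum_{i\le k}\binom{km}{i}\le(em)^k$ branches.

**Observation 1.** *Algorithm 1 stores $O(km(em)^k)$ points.*

**Theorem 1.** *Any output of Algorithm 1 is feasible and has cost at most $3\tau$. If $\tau\ge\mathrm{OPT}$, the algorithm does not fail.*

*Proof.* Feasibility is immediate. The sets $A$ and $P_A$ only grow along the history of a branch. Hence, by Step 2, every point is within $3\tau$ of $A$ or within $2\tau$ of $P_A$. Every pivot is within $\tau$ of $B$, so the cost is at most $3\tau$.

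Now let $\tau\ge\mathrm{OPT}$. By Lemma 2, Step 1 never fails, no branch is deleted, and the pivots of a branch lie in distinct clusters. For each $c\in S^*$, fix a point $y(c)\in Y$ of group $g(c)$ that is within $2\tau$ of $c$ and arrived no later than $c$. Step 1 guarantees that one exists.

We follow one branch through the stream, starting from $A=\emptyset$. When a point $y$ enters $Y$, we check whether there is a center $c$ with $y(c)=y$ whose cluster contains no pivot of the current branch. If so, we move to $A\cup\{y\}$ and *charge* $y$ to one such $c$. Otherwise we stay in $A$. Distinct points are charged to distinct centers of their own groups, so $A$ remains feasible and the branch we move to exists.

Let $p$ be a pivot of the final branch, with $p\in C(c)$. We claim that $p$ arrived strictly before $y(c)$. Suppose not. Then $C(c)$ contained no pivot when $y(c)$ entered $Y$, because $p$ is its only pivot. So $y(c)$ was put in $A$. But $d(p,y(c))\le3\tau$, so Step 2 would not have made $p$ a pivot.

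The claim shows that nothing is charged to $c$. It also shows that $c$ arrived after $p$, so Step 3 ensures that $N_A(p)$ has a point of group $g(c)$. Select this point for each pivot $p$. The selected points and the points of $A$ correspond to distinct centers of $S^*$, with the same groups. Therefore `Match` succeeds in this branch. ∎

### 3.2 A Distributed Algorithm

> **Algorithm 2 (processor).** For each group, run `Farthest` on the local points of that group. Send all the chosen points to the coordinator.

A processor sends at most $km$ points and takes time $O(kn/\ell)$. Let $Y$ now denote the union of the messages. The guarantee of `Farthest` gives the following.

**Lemma 3.** *Every $x\in X$ is within $2\,\mathrm{OPT}$ of a point of $Y$ in group $g(x)$.*

> **Algorithm 3 (coordinator).** Let $p_1,p_2,\dots$ be the points chosen by `Farthest`$(Y)$, and let $\delta_i$ be the cost of $\{p_1,\dots,p_i\}$ for $Y$. For each group $j$ present in $Y$, let $y_{ij}$ be a point of $Y$ in group $j$ nearest to $p_i$.
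>
> To *test* $\tau$, take the least $t$ with $\delta_t\le2\tau$, failing if there is none. Run `Match` on $p_1,\dots,p_t$ with $N(p_i)=\{y_{ij}:d(p_i,y_{ij})\le3\tau\}$.
>
> Sort the *candidates* $0$, $\delta_i/2$ and $d(p_i,y_{ij})/3$. By binary search, find a successful candidate that is the smallest candidate or whose predecessor fails. Output its solution.

**Theorem 2.** *Algorithms 2 and 3 give a $7$-approximation in one round, in time $O(kn/\ell+mk^2(\ell+\log(km)))$. From the same messages, the coordinator can compute a $5$-approximation in time $(km\ell)^{O(k)}$.*

*Proof.* We first show that every $\tau\ge\mathrm{OPT}$ passes the test. The index $t$ exists by the guarantee of `Farthest`. By its minimality, $p_1,\dots,p_t$ are pairwise more than $2\tau$ apart, so they lie in the clusters of distinct centers $c_1,\dots,c_t$. By Lemma 3, $Y$ has a point of group $g(c_i)$ within $3\,\mathrm{OPT}$ of $p_i$. Thus $N(p_i)$ has a point of that group, and `Match` succeeds.

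Let $\tau_0$ be the largest candidate not exceeding $\mathrm{OPT}$. The test behaves identically on $\tau_0$ and on $\mathrm{OPT}$, so every candidate from $\tau_0$ on succeeds. The search therefore returns some $\tau\le\tau_0$. Its solution has cost at most $3\tau$ for the pivots, the pivots have cost at most $2\tau$ for $Y$, and $Y$ has cost at most $2\,\mathrm{OPT}$ for $X$. By Lemma 1, the total is at most $7\,\mathrm{OPT}$.

For the second claim, the coordinator enumerates the feasible subsets of $Y$ and outputs one of minimum cost for $Y$. Replacing each optimal center by the point given by Lemma 3 shows that this minimum is at most $3\,\mathrm{OPT}$. The cost for $X$ is then at most $5\,\mathrm{OPT}$. ∎

### 3.3 Handling the Guesses

Algorithm 1 still needs $\tau$. We supply it by combining the doubling algorithm [CCFM97] with Guha's idea of starting new guesses from an old summary [Guh09].

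**Theorem 3.** *For $0<\varepsilon\le1/2$, fair $k$-center has a deterministic one-pass $(3+\varepsilon)$-approximation that stores $O\big(km(em)^k\varepsilon^{-1}\log(1/\varepsilon)\big)$ points.*

*Proof.* We maintain a set $R$ and a number $\rho\le\mathrm{OPT}$, initially $\emptyset$ and $0$, with two invariants. In each group, $R$ has at most $k$ points, pairwise more than $4\rho$ apart. Every point seen so far is within $8\rho$ of a point of $R$ in its group.

A new point is added to $R$ unless a point of $R$ in its group is within $4\rho$. If the group now has $k+1$ points, let $\rho'$ be half their minimum distance. Then $2\rho<\rho'\le\mathrm{OPT}$, by Lemma 2. Apply `getPivots` with radius $4\rho'$ to each group of $R$, and replace $\rho$ by $\rho'$. The overfull group loses a point, and $8\rho+4\rho'\le8\rho'$, so both invariants are restored.

If $\rho=0$ at the end, then $R=X$ and we solve the problem exactly. Otherwise we use as guesses the integer powers of $1+\varepsilon$. The run of Algorithm 1 for $\tau$ starts at the first point that makes $8\rho>\varepsilon\tau$. It reads the set $R$ from just before that point, then that point, and then the rest of the stream. Guesses below $\rho$ are dropped or never started. The live guesses lie in $[\rho,8\rho/\varepsilon)$, which gives the space bound. At the end, we output the solution of the smallest successful guess. If necessary, we run the guesses $\tau\ge8\rho/\varepsilon$ on the final $R$, one at a time in increasing order.

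The run for $\tau$ reads a set $X'\subseteq X$ such that every point of $X$ is within $\varepsilon\tau$ of a point of $X'$ in its group. Its output thus has cost at most $(3+\varepsilon)\tau$ for $X$. The optimum of $X'$ is at most $\mathrm{OPT}+\varepsilon\tau$, so every guess $\tau\ge\mathrm{OPT}/(1-\varepsilon)$ succeeds, and no such guess is dropped. The ratio is at most $(3+\varepsilon)(1+\varepsilon)/(1-\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

### 3.4 More Rounds

With interaction, the sample-and-prune method [KMVV13] can simulate the two-pass algorithm of [CKN20].

**Theorem 4.** *For $\delta,\varepsilon\in(0,1)$, a $3(1+\varepsilon)$-approximation can be found with probability at least $1-1/n$ in polynomial time and $O(1/\delta)$ rounds. Each round communicates $O((kn^\delta+km\ell)/\varepsilon)$ points and numbers in total.*

*Proof.* Compute a $7$-approximation and its cost. This leaves $O(1/\varepsilon)$ guesses, one of which lies in $[\mathrm{OPT},(1+\varepsilon)\mathrm{OPT}]$. We run them in parallel and use the smallest that succeeds.

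For a guess $\tau$, call a point *active* if it is farther than $2\tau$ from every pivot. In one phase, the coordinator collects the processors' counts of active points and requests $s=\lceil kn^\delta\rceil$ independent uniform active points. It scans them, makes a pivot of each one that is still active, and broadcasts the pivots. The guess fails if it ever has more than $k$ pivots, or if an active point remains after $\lceil2/\delta\rceil$ phases.

Let $\tau\ge\mathrm{OPT}$, and let $f_i$ be the expected fraction of the phase's active points that remain active after $i$ samples. The $f_i$ are nonincreasing. The sum $\sum_{i=0}^{s-1}f_i$ is the expected number of new pivots, which is at most $k$. Hence $f_s\le n^{-\delta}$, and an active point survives all phases with probability at most $1/n$.

Finally, for each pivot and group, every processor sends one point of that group within $\tau$ of the pivot, if it has one. The coordinator keeps one point per pivot and group and runs `Match`. This succeeds for $\tau\ge\mathrm{OPT}$ by Lemma 2, and any output has cost at most $3\tau$. ∎

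## 4 Distributed Lower Bounds

In all our lower bounds, the input is drawn from a finite metric space that is known to the algorithm, as are the groups of its points. Points are given by binary descriptions. The algorithm may use shared randomness, and it outputs descriptions of centers. It *beats $\rho$* if its output is a feasible subset of the input whose cost is zero or less than $\rho\cdot\mathrm{OPT}$.

We may assume that the output always respects the capacities. On inputs with repeated points, the algorithm may behave arbitrarily within its resource bounds. A message from a processor with $N$ points is *$\gamma$-short* if it consists of an unordered set of at most $\gamma N$ of these points and a string of $\lfloor\gamma N\rfloor$ bits.

The idea is as follows. We take a set system and assign a processor to each element and each set. A processor holds many *ordinary* points and possibly one *special* point, which it cannot recognize. The special points of a set cover serve the ordinary points of all elements. The special point of an element is at distance $2+1+2=5$ from the ordinary points of a set containing it, and at distance $7$ from those of other sets. The coordinator can only name ordinary points. To beat $5$, it must therefore guess which elements have special points. To beat $7$, it must guess this or find a set cover.

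### 4.1 The Formal Proof

To *plant* a value in a list is to write it over a uniformly random entry. Let $H_2$ be the binary entropy function, and put $\eta(\gamma)=\gamma+\sqrt{\gamma+H_2(\gamma)}=O(\gamma^{1/3})$.

**Lemma 4.** *Let $\Sigma$ be finite and $\gamma\le1/2$. Let $a\in\Sigma^N$ and $z\in\Sigma$ be independent and uniform, and let $a^z$ be $a$ with $z$ planted. Let $M$ be a function whose value on a list consists of a set $T$ of at most $\gamma N$ positions, the entries in these positions, and $\lfloor\gamma N\rfloor$ bits. Then $(M(a^z),z)$ and $(M(a),z)$ are within total variation distance $\eta(\gamma)$.*

*Proof.* The pair $(a^z,z)$ is distributed as $(a,a_I)$ for an independent uniform position $I$. Write $M=M(a)$. It suffices to bound the expected distance from uniform of the law of $a_I$ given $M$ and $I$.

For a value $\mu$ of $M$, put $\Delta_i(\mu)=\log_2|\Sigma|-H(a_i\mid M=\mu)$. The entries in $T$ are determined by $M$, so subadditivity of entropy gives
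$$\mathbb E\sum_{i\notin T}\Delta_i(M)\le(N-\mathbb E|T|)\log_2|\Sigma|-H(a\mid M)=H(M)-\mathbb E|T|\log_2|\Sigma|.$$
The right side is at most $H(T)+\gamma N\le(H_2(\gamma)+\gamma)N$. The event $I\in T$ has probability at most $\gamma$. Outside this event, Pinsker's inequality bounds the distance by $\sqrt{\Delta_I(M)}$. Jensen's inequality finishes the proof. ∎

**The metric space.** Let $\mathcal F$ be a family of sets with union $E$. Define a graph $G$ on $V=E\sqcup\mathcal F\sqcup\{h\}$, whose edges are labeled by vertices, as follows:

- for $e\in F\in\mathcal F$, an edge $eF$ with label $e$;
- for $F\in\mathcal F$, an edge $Fh$ with label $F$, called a *spoke*;
- a loop at $h$ with label $h$.

Let $N\ge2$ and $Q=N^3$. The points of the space are the triples $(v,x,b)\in V\times[Q]^V\times[Q]$. We say that this point lies *over* $v$ and has *tag* $b$. Points over $E$ form group 1, and all others form group 2. Join $(u,x,b)$ and $(v,y,b')$ if $uv$ is an edge of $G$ and $x,y$ differ in exactly one coordinate, the label of that edge. The metric is the shortest-path distance, truncated at $7$.

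Distances are computable in time polynomial in $|V|$ and $\log N$. Indeed, since $Q\ge3$, a nonempty walk from $u$ to $v$ in $G$ lifts to a walk from $(u,x,b)$ to $(v,y,b')$ exactly when $x_w=y_w$ for each unused label $w$, and $x_w\ne y_w$ for each label $w$ used once. It suffices to enumerate the walks of length at most $6$.

**The input distribution.** There are $\ell=|V|$ processors, one for each vertex. Choose $\sigma,\beta\in[Q]^V$ uniformly. Processor $v$ gets a list of $N$ independent uniform pairs $(a,b)\in[Q]^2$, where $(a,b)$ is presented as the point
$$(v,\ \sigma\text{ with coordinate }v\text{ replaced by }a,\ b).$$
This point is *ordinary* if $a\ne\sigma_v$. The *special* point over $v$ is $s_v=(v,\sigma,\beta_v)$. For $W\subseteq V$, the distribution $\mathcal D_W$ is obtained by planting $(\sigma_v,\beta_v)$ in the list of each $v\in W$.

An element $e$ is *$5$-exposed* by a set $S$ if $S$ has no point over any element in the component of $e$ in $G-h$. It is *$7$-exposed* if, in addition, $S$ has no point over a set containing $e$.

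**Lemma 5.** *Let $\rho\in\{5,7\}$. If $S$ consists of ordinary points and $e$ is $\rho$-exposed by $S$, then $d(s_e,S)\ge\rho$.*

*Proof.* A path from $s_e$ to a point of $S$ over $v$ projects to a walk from $e$ to $v\ne e$ in $G$. The vectors at its two ends differ exactly in coordinate $v$. So label $v$ is used, and no other label is used exactly once.

The edges labeled $e$ are precisely the edges at $e$. They are used an odd number of times in total, and hence at least three times. We count the remaining steps in each case.

- *$v=h$.* Spokes are used an odd number of times, and hence at least three times. The loop is also used. The length is at least $7$.
- *$v$ is an element.* It lies in another component of $G-h$. So two different spokes are used, each at least twice, and the length is at least $7$.
- *$v=F$ is a set.* The spoke $Fh$ is used, and the total number of spoke steps is even. So the length is at least $5$. Now suppose $e\notin F$. If another spoke is used, it is used at least twice, and by parity there are at least four spoke steps. If not, the walk first reaches $F$ from an element $e'\ne e$, whose label is used at least twice. Either way the length is at least $7$. ∎

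**Lemma 6.** *Let $\rho\in\{5,7\}$, and suppose that $E$ can be covered by at most $k_2-1$ sets of $\mathcal F$. Consider an algorithm with $\gamma$-short messages, $\gamma\le1/2$, that beats $\rho$ with probability at least $\varepsilon$ on every input. Let $S$ be its output on $\mathcal D_\emptyset$. Then for every fixed $Z\subseteq E$ with $|Z|\le k_1$,*
$$\Pr[\text{no element of }Z\text{ is }\rho\text{-exposed by }S]\ \ge\ \varepsilon-\ell\eta(\gamma)-\frac{\ell+k}{N}.$$

*Proof.* Let $\mathcal C$ be the cover, and put $W=Z\cup\mathcal C\cup\{h\}$. Under $\mathcal D_W$, except with probability at most $\ell N^2/Q=\ell/N$, no point is repeated and all unplanted points are ordinary. In that case the feasible set $\{s_v:v\in W\}$ has cost at most $1$. Indeed, an ordinary point over an element $e$ is adjacent to $s_F$ whenever $e\in F$, and every other ordinary point is adjacent to $s_h$.

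Let $\mathcal E$ be the event that the output contains a special point or leaves no element of $Z$ $\rho$-exposed. The points $s_e$, $e\in Z$, belong to the input. So by Lemma 5, $\mathcal E$ has probability at least $\varepsilon-\ell/N$ under $\mathcal D_W$.

Now undo the plantings one at a time. When treating $v$, condition on the algorithm's coins, on the other lists, and on the coordinates of $\sigma$ and $\beta$ other than $v$. The other messages are then fixed. The message of $v$ is a fixed function of its list, because the presentation of that list does not use $\sigma_v$ or $\beta_v$. By Lemma 4, the joint law of the output, $\sigma$ and $\beta$ changes by at most $\eta(\gamma)$. Thus $\mathcal E$ has probability at least $\varepsilon-\ell/N-\ell\eta(\gamma)$ under $\mathcal D_\emptyset$.

Under $\mathcal D_\emptyset$ the output is independent of $\beta$, so it contains a special point with probability at most $k/Q$. ∎

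**Theorem 5.** *For every $\varepsilon\in(0,1/2)$ there are $\gamma>0$ and $k,\ell=O(\log(1/\varepsilon))$ such that the following holds for all large $N$. No one-round algorithm with $\gamma$-short messages beats $5$ with probability at least $\varepsilon$ on every two-group input with $N$ points per processor. This holds even when points have $O(\ell\log N)$-bit descriptions.*

*Proof.* Let $r=\lceil\log_2(2/\varepsilon)\rceil$. Let $E$ have $2r$ elements, let $\mathcal F$ consist of the singletons, and set $k_1=r$ and $k_2=2r+1$. Every output leaves at least $r$ elements $5$-exposed. An independent uniform $r$-subset $Z$ of $E$ avoids them with probability at most $1/\binom{2r}{r}\le\varepsilon/2$. For small $\gamma$ and large $N$, this contradicts Lemma 6 averaged over $Z$. ∎

The distribution $\mathcal D_\emptyset$ can be sampled without knowing a set cover. This turns Lemma 6 into a reduction.

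**Theorem 6.** *Fix $c,\delta,\varepsilon>0$. Suppose that a randomized polynomial-time one-round algorithm, given a distance oracle, beats $7$ with probability at least $\varepsilon$ on every two-group input. Suppose that each processor, holding $N$ points, sends at most $(k\ell)^cN^{1-\delta}$ points and at most as many further bits. Then $\mathrm{NP}=\mathrm{RP}$.*

*Proof.* It is NP-complete to decide whether a universe of $u$ elements can be covered by at most $t$ sets of a given family [Kar72]. We may assume that $t\le u$ and that every element is in some set. Put
$$k_1=\lceil3(t+1)u\ln(4/\varepsilon)\rceil,\qquad R=2(t+1)k_1+1,\qquad k_2=Rt+1,$$
and let $(E,\mathcal F)$ consist of $R$ disjoint copies of the instance. The messages are $\gamma$-short with $\gamma=O((k\ell)^cN^{-\delta})$. So we can choose $N$ to be a polynomially large power of two with $\ell\eta(\gamma)+(\ell+k)/N\le\varepsilon/4$.

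Sample from $\mathcal D_\emptyset$ and simulate the algorithm, obtaining $S$. Call a set *selected* if $S$ has a point over it. Accept if, in some copy, the selected sets form a cover of size at most $t$. This takes polynomial time and never accepts a no-instance.

Consider a yes-instance and an output $S$ that we reject. At most $k_2/(t+1)$ copies have more than $t$ selected sets. So at least $R-k_2/(t+1)=2k_1$ copies have at most $t$. At least $k_1$ of these contain no group-1 point of $S$. Since we reject, each of those copies has a $7$-exposed element.

Let $Z$ consist of $k_1$ independent uniform samples from $E$. Since $R\le3(t+1)k_1$, the probability that $Z$ avoids the $7$-exposed elements is at most
$$\Big(1-\frac{k_1}{Ru}\Big)^{k_1}\le\exp\Big(-\frac{k_1}{3(t+1)u}\Big)\le\frac\varepsilon4.$$
Averaging Lemma 6 over $Z$ gives $\Pr[\text{accept}]+\varepsilon/4\ge3\varepsilon/4$. So we accept with probability at least $\varepsilon/2$, and repetition puts Set Cover in RP. ∎

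## 5 Streaming Lower Bounds

We now consider one-pass algorithms that keep $s$ bits between arrivals. Their time and randomness are unrestricted, and they may be told an upper bound on the length of the stream.

Hiding a point is harder here, because the algorithm can compare it with earlier points. To rule out ratios below $5$, we use four layers. *Clients* are served by hidden *relays*. Relays encode clauses and are served by hidden *literal points*. The remaining literal points are served by *hubs*. A client can be reached within distance $4$ through a nearby relay, or through a literal of one of its clauses. The capacities do not allow every clause to be handled in this way, and a small memory cannot tell which clauses may safely be left out.

### 5.1 Planted Streams

Our streams are built from independent uniform random variables, called *secrets*, and consist of $J$ consecutive blocks. Each block is computed by a *rule* from the secrets and from its own list of $N$ independent uniform entries. A block may also have no list. Each list has a *target*, which is a tuple of distinct secrets with the same range as its entries. In the *planted stream*, the target is planted in the list if a stated condition on the secrets holds. In the *null stream*, nothing is planted.

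**Lemma 7.** *Suppose that, for every $j$, no secret in the target of list $j$ is used by the planting condition of list $j$ or by the rules of blocks $1,\dots,j$. If $s\le N/2$, then the joint laws of the output and the secrets on the planted and null streams are within total variation distance $J\eta(s/N)$.*

*Proof.* In the $j$th hybrid, lists $1,\dots,j$ are unplanted and the others are planted as prescribed. To compare hybrids $j-1$ and $j$, condition on the coins, on lists $1,\dots,j-1$, and on the secrets outside target $j$. This fixes the memory before block $j$, the rule of that block, and whether to plant in it. The memory after the block is then an $s$-bit function of list $j$. By Lemma 4, the law of this memory together with the target changes by at most $\eta(s/N)$. Everything afterwards is generated from this pair in the same way in both hybrids. ∎

In both constructions below, the metric is the shortest-path distance of a graph, truncated at $5$. Each listed point exists in one copy per *tag*, and adjacency ignores tags. Where no tag is specified, we use the index of the block. The clients form a group of capacity zero. To make all capacities positive, one can add an isolated client and raise this capacity to one.

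### 5.2 Polynomial Space

**Theorem 7.** *For $m=4$, a one-pass algorithm that beats $5$ with any fixed positive probability on every input needs $2^{\Omega(k^{1/4})}$ bits. This holds even when $\log n=O(k)$ and points have $O(k)$-bit descriptions.*

*Proof.* Let $w$ be a large multiple of $8$, and put
$$\Sigma=\{0,1\}^w,\qquad N=2^{w/4},\qquad t=2w(w+1),\qquad r=2t(w+1).$$
Let $\Lambda=[r]\times[w]\times\{0,1\}$ be the set of *literals*, and let $K=[r]\times\{0,\dots,w\}$. For $u\in\Sigma$ define the clauses
$$T_u(i,0)=\{(i,j,1-u_j):j\in[w]\},\qquad T_u(i,j)=\{(i,j,u_j)\}\quad(j\in[w]).$$
For fixed $u$, the sets $T_u(\omega)$, $\omega\in K$, partition $\Lambda$.

**The metric space.** The four groups consist of the points $\mathrm{hub}(\lambda,a)$, $\mathrm{lit}(\lambda,a)$, $\mathrm{rel}(\omega,a,u,c)$ and $\mathrm{cl}(D,a,u,c)$. Here $\lambda\in\Lambda$, $\omega\in K$, $D\subseteq K$, and $a,u,c$ and the tags range over $\Sigma$. The edges are
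$$\begin{aligned}
\mathrm{hub}(\lambda,a)&\sim\mathrm{lit}(\lambda,a')&&\text{if }a\ne a',\\
\mathrm{lit}(\lambda,a)&\sim\mathrm{rel}(\omega,a,u,c)&&\text{if }\lambda\in T_u(\omega),\\
\mathrm{rel}(\omega,a,u,c)&\sim\mathrm{cl}(D,a,u,c)&&\text{if }\omega\in D.
\end{aligned}$$
The capacities are $2rw$, $rw$, $t$ and $0$, respectively, so $k=\Theta(w^4)$. Other values of $k$ are obtained by raising the hub capacity, which does not affect the proof.

**The stream.** The secrets are $\alpha,y,\beta,b\in\Sigma$ and $\pi\in K^t$. The literals $(i,j,y_j)$ are called *true*. A tuple in $K^t$ *meets* $D$ if one of its coordinates is in $D$, and *misses* $D$ otherwise. The blocks come in the following order, where $b'$ is the tag of the resulting point.

1. For each $\lambda$, a list whose entries $(a,b')$ give $\mathrm{lit}(\lambda,a)$. The target $(\alpha,b)$ is planted if $\lambda$ is true.
2. The points $\mathrm{hub}(\lambda,\alpha)$, for all $\lambda$.
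3. For each $\omega=(i,0)$, a list whose entries $(u,c,b')$ give $\mathrm{rel}(\omega,\alpha,u,c)$. The target $(y,\beta,b)$ is planted if $\omega$ occurs in $\pi$.
4. For each $\omega=(i,j)$ with $j\ge1$, a list whose entries $(c,b')$ give $\mathrm{rel}(\omega,\alpha,y,c)$. The target $(\beta,b)$ is planted if $\omega$ occurs in $\pi$.
5. A sequence of $|K|$ lists with entries in $K^t$, each with the target $\pi$ planted. Each list gives the clients $\mathrm{cl}(D,\alpha,y,\beta)$ for all $D$ met by every entry of that list.

The hypothesis of Lemma 7 holds, with $J=O(w^4)$. In particular, $y$ is used in Step 1 only by planting conditions and not by rules. Since $|K|=O(k)$, the bounds on $n$ and on the descriptions also hold.

**The optimum.** Consider the planted stream. With probability $1-O(JN^2/2^w)$, no point is repeated, and no unplanted entry in Steps 1, 3 and 4 has $a=\alpha$, $u=y$ or $c=\beta$. Assume this.

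Take as centers the hubs, the $rw$ planted literal points, and the at most $t$ planted relays. Every other literal point is adjacent to its hub. The clause of every other relay contains a true literal; in Step 3 this is because $u\ne y$. So that relay is adjacent to a planted literal point. Finally, $\pi$ meets the set $D$ of every client, so the client is adjacent to a planted relay. Hence $\mathrm{OPT}\le1$.

**What a good output must do.** For an output $S$, let $D(S)$ consist of those $\omega=(i,j)\in K$ for which $S$ contains

- no relay whose index in $K$ has first coordinate $i$, and
- no literal point whose literal is in $T_y(\omega)$.

A relay excludes $w+1$ indices, and a literal point excludes one. Therefore
$$|D(S)|\ge r(w+1)-t(w+1)-rw=r/2.$$

Suppose that $S$ is a feasible subset of the input, has cost less than $5$, and has no point with tag $b$. Then $S$ has no planted point. Put $D=D(S)$. Every point within distance $4$ of $x=\mathrm{cl}(D,\alpha,y,\beta)$ is of one of the following kinds.

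- *Distance 1:* a relay with parameters $(\alpha,y,\beta)$ and index in $D$.
- *Distance 2:* a client with parameters $(\alpha,y,\beta)$, or $\mathrm{lit}(\lambda,\alpha)$ with $\lambda\in\bigcup_{\omega\in D}T_y(\omega)$.
- *Distance 3:* a relay with parameters $(\alpha,y,\beta)$; a relay with $a=\alpha$ whose index shares its first coordinate with a member of $D$; or $\mathrm{hub}(\lambda,a)$ with $\lambda$ as above and $a\ne\alpha$.
- *Distance 4:* a client, a literal point with $a=\alpha$, or a literal point with $\lambda$ as above.

Each of these is a client, is planted, is absent from the stream, or is excluded from $S$ by the definition of $D$. So $d(x,S)\ge5$, and $x$ cannot be in the stream. Consequently, every list in Step 5 has an entry that misses $D(S)$.

A uniform member of $K^t$ misses a fixed set of size at least $r/2$ with probability at most $\exp(-t/(2(w+1)))=e^{-w}$. The probability that some such set is missed by an unplanted entry in each of the $|K|$ lists is therefore at most $2^{|K|}(Ne^{-w})^{|K|}=o(1)$. Outside this event, $\pi$ itself misses $D(S)$.

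We have shown that, except with probability $o(1)$, beating $5$ implies that $S$ has a point with tag $b$ or that $\pi$ misses $D(S)$. On the null stream, $(S,y)$ is independent of $(b,\pi)$, so this event has probability at most $k2^{-w}+e^{-w}$. By Lemma 7, the algorithm beats $5$ on the planted stream with probability at most $o(1)+J\eta(s/N)$. This is $o(1)$ for $s\le2^{w/8}$. ∎

### 5.3 Larger Space

Our last theorem shows that the ratio in Theorem 3 is optimal, and that its space bound is optimal up to the constant in the exponent.

**Theorem 8.** *Consider one-pass algorithms that succeed with a fixed positive probability on every input.*

*(a) For large $k$ and $4\le m\le k/2$, beating $4$ requires $m^{\Omega(k)}$ bits, even when $\log n$ and the length of a point's description are polynomial in $k$.*

*(b) For $k=2$ and $m=3$, beating $3$ requires $\Omega(n)$ bits, even when points have $O(\log n)$-bit descriptions.*

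*Proof.* (a) Put $q=m-2$ and $r=q\lfloor k/(2q)\rfloor$, so that $k/4\le r\le k/2$. Let $\Pi$ be the set of maps $[r]\to[q]$ that take each value exactly $r/q$ times. Put $Q=|\Pi|$ and $N=\lfloor Q^{1/4}\rfloor$. Note that $Q\ge(q!)^{r/q}\ge q^{r/2}\ge m^{k/16}$.

The points are $\mathrm{site}(i,j,a_1,\dots,a_j,c)$, $\mathrm{hub}(i,a)$ and $\mathrm{cl}(D,a,c)$. Here $i\in[r]$, $j\in[q]$, $a\in[Q]^q$, $D\subseteq[r]\times[q]$, and $c$ and the tags range over $[Q]$. The sites with second index $j$ form group $j$, of capacity $r/q$. The hubs have capacity $k-r\ge r$. The edges are
$$\begin{aligned}
\mathrm{cl}(D,a,c)&\sim\mathrm{site}(i,j,a_1,\dots,a_j,c)&&\text{if }(i,j)\in D,\\
\mathrm{hub}(i,a)&\sim\mathrm{site}(i,j,a_1,\dots,a_{j-1},a',c)&&\text{if }a'\ne a_j.
\end{aligned}$$

The secrets are $\alpha_1,\dots,\alpha_q,\beta,b\in[Q]$ and $\pi\in\Pi$. For $\mu\in\Pi$, let $D_\mu=\{(i,j):j<\mu(i)\}$. The stream is as follows.

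1. For each $(i,j)$, in order of increasing $j$, a list whose entries $(a',c,b')$ give $\mathrm{site}(i,j,\alpha_1,\dots,\alpha_{j-1},a',c)$ with tag $b'$. The target $(\alpha_j,\beta,b)$ is planted if $\pi(i)=j$.
2. The points $\mathrm{hub}(i,\alpha)$ and $\mathrm{cl}(\{i\}\times[q],\alpha,\beta)$, for all $i$.
3. Two lists with entries in $\Pi$, each with the target $\pi$ planted. Each gives $\mathrm{cl}(D_\mu,\alpha,\beta)$ for all $\mu$ absent from that list.

Lemma 7 applies with $J=O(k^2)$. Except with probability $O(JN^2/Q)$, no point is repeated, no unplanted entry in Step 1 has $a'=\alpha_j$ or $c=\beta$, and $\pi$ is the only common entry of the last two lists. Assume this.

The hubs and the planted sites form a solution of cost at most $1$. The hubs serve the other sites, and the planted sites serve the clients of Step 2. If $\mu\ne\pi$, then $\sum_i\mu(i)=\sum_i\pi(i)$ implies $\pi(i)<\mu(i)$ for some $i$. So the planted sites also serve the clients of Step 3.

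Now consider any client $\mathrm{cl}(D,\alpha,\beta)$. Its neighbors are sites with $c=\beta$. At distance $2$ there are only clients with $c=\beta$, and points $\mathrm{hub}(i,a)$ with $a_j\ne\alpha_j$ for some $(i,j)\in D$. Such a hub is not in the stream, and its neighbors in the stream have indices $(i,j')$ with $j'\le j$. Hence every input point within distance $3$ of the client is a client, a planted site, or a site with indices $(i,j')$ such that $j'\le j$ for some $(i,j)\in D$.

Let $S$ be feasible, of cost less than $4$, and without a point of tag $b$. The clients of Step 2 force $S$ to contain a site for every $i$. By the capacities, it has exactly one for each $i$, and their groups define a map $\mu\in\Pi$. No point of $S$ is within distance $3$ of $\mathrm{cl}(D_\mu,\alpha,\beta)$, so this client is not in the stream. Thus $\mu$ is in both lists, and $\mu=\pi$.

On the null stream, the output has a point with tag $b$ or defines the map $\pi$ with probability at most $(k+1)/Q$. By Lemma 7, the success probability is $o(1)$ for $s\le Q^{1/8}$.

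(b) Use the same space with $q=r=1$, $k=2$, $N=n-2$ and $Q=N^3$, and omit Step 3. Except with probability $O(1/N)$, the optimum is $1$ and the only eligible center within distance $2$ of the client is the planted site. Beating $3$ then requires outputting the tag $b$. By Lemma 7, this happens with probability at most $\eta(s/N)+O(1/N)$ when $s\le N/2$. Hence $s=\Omega(n)$. ∎

## 6 Research Directions

For one-pass ratios between $4$ and $5$ with four groups, the space needed lies between $2^{\Omega(k^{1/4})}$ and $2^{O(k)}$, and the right exponent is open. We also do not know whether Theorem 7 holds for two groups. Finally, the reduction in Theorem 6 uses many processors, so a polynomial-time ratio below $7$ may still be possible when there are only two.
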